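\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{On concentration functions of self-similar processes\\ with stationary increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
O'Brien and Vervaat proved in 1983 that for $H\ne1$ the L\'evy concentration function of $\log X(1)^+$ admits one bound for all $H$-self-similar processes $X$ with stationary increments. We find the exact order of the best such bound. It is $\sqrt{\varepsilon}/\log(1/\varepsilon)$ for every $H>0$, $H\neq1$. The same estimate holds for every limit law of partial sums of a stationary sequence whose normalization varies regularly with index $H$. No moment or mixing conditions are imposed. The proof combines an oscillatory integral estimate, the crossing lemma and the two-ends Furstenberg inequality of Wang and Wu. As an application, we obtain a sharp conversion of mean-square approximation errors into errors for distribution functions away from the origin.
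\end{abstract}

\noindent\textit{MSC subject classifications:} Primary 60G18; secondary 60E15, 60F05, 28A80.

\noindent\textit{Keywords:} L\'evy concentration function, self-similar process, stationary increments, non-central limit theorems, incidence estimates, rate of convergence.

\section{Introduction}

This paper studies how concentrated the limit law in a limit theorem for dependent random variables can be. By Lamperti's theorem \cite{Lam}, scaling limits of partial sums of stationary sequences are self-similar processes with stationary increments. This class contains fractional Brownian motions, stable motions, the Hermite processes of non-central limit theorems \cite{DM,Taq}, and the limits of random walks in random scenery \cite{KS}; see \cite{EM} for an overview. For most of its members the marginal distributions are not known explicitly. Bounds on their concentration functions are nevertheless needed, for example, to obtain rates of convergence of distribution functions.

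Such bounds have been sought in two ways. The first one uses a representation of the limit. The Kolmogorov--Rogozin inequality applies to sums of independent terms \cite{Pet}, and the Carbery--Wright inequality \cite{CW} applies to polynomials in Gaussian variables. For instance, the latter gives the bound $C\varepsilon^{1/\kappa}$ for Hermite-type laws of rank $\kappa$, which is combined with a mean-square approximation in \cite{ALOV} to estimate the Kolmogorov distance.

The second way uses nothing but the two invariance properties. O'Brien and Vervaat \cite{OV} showed that, if the self-similarity index $H$ differs from $1$, then the concentration function of $\log X(1)^+$ has a universal bound that depends only on $H$. They also proved that $X(1)$ has no atoms, apart from trivial cases. The index $H=1$ has to be excluded from the first result, since $X(t)=tZ$ is admissible for every random variable $Z$. Even for ergodic sequences, every law on $(0,\infty)$ is a limit of partial sums with a normalization of index $1$, see \cite{AW}.

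Let $Q_H(\varepsilon)$ be the smallest universal bound for intervals of length $\varepsilon$. As far as we know, its order as $\varepsilon\to0$ has not been determined for any $H$. We prove that for all $H>0$, $H\ne1$,
\[
c\,\frac{\sqrt\varepsilon}{\log(1/\varepsilon)}\le Q_H(\varepsilon)\le C\,\frac{\sqrt\varepsilon}{\log(1/\varepsilon)},\qquad 0<\varepsilon\le\frac12,
\]
where $c$ and $C$ are positive and depend only on $H$. The upper bound follows from an inequality for arbitrary processes with stationary increments. Therefore it also applies to partial sums of arbitrary stationary sequences.

The proof treats the event $X(t)-X(s)\approx(t-s)^H$ as an incidence between a point of the graph of $X$ and a translate of a fixed curve. The bound $C\sqrt\varepsilon$ then follows from a sublevel set estimate of the kind studied by Carbery, Christ and Wright \cite{CCW}. To gain the logarithm we have to describe the functions for which that estimate is nearly attained. We show that their graphs contain almost straight pieces parallel to a tangent of the curve. For $H\ne1$ different time scales require different slopes, and a typical point of a graph can serve only a bounded number of them.

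Inverse problems of this type are connected with the discretized sum-product phenomenon, see Katz and Tao \cite{KT}. The closest result known to us is due to Orponen and Yi \cite{OY}, who proved that nearly extremal configurations of points and straight lines contain large cliques. We need a statement for curves and obtain it in two steps. Sparse incidences are counted by Sz\'ekely's crossing argument \cite{Sz}; related bounds for well-spaced tubes can be found in \cite{GSW,FGR}. Clustered incidences are linearized and estimated by the two-ends Furstenberg inequality of Wang and Wu \cite{WW}, which rests on the solution of the planar Furstenberg set problem \cite{OS,RW}. This inequality is the only deep result that we use without proof.

Section~\ref{s2} introduces the notation. Section~\ref{s3} contains the assumptions and the tools from harmonic analysis and combinatorial geometry. The deterministic incidence estimate is proved in Section~\ref{s4}. The order of $Q_H$ is found in Section~\ref{s5}. Section~\ref{s6} deals with stationary sequences and rates of convergence, and Section~\ref{s7} concludes.

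\section{Notations}\label{s2}

We write $|A|$ for the Lebesgue measure of a set $A$ and $\#A$ for its cardinality. The letters $C$ and $c$ stand for positive constants that may change from line to line. Unless other parameters are indicated, they depend only on $H$. We put
\[
\omega(\varepsilon):=\frac{\sqrt\varepsilon}{\log(1/\varepsilon)},\qquad 0<\varepsilon<1.
\]
This function is increasing.

\begin{definition}
A real-valued process $X(t)$, $t\ge0$, with $X(0)=0$ has stationary increments if $X(s+\cdot)-X(s)$ and $X(\cdot)$ have the same finite-dimensional distributions for each $s\ge0$. It is called $H$-sssi if, in addition, $X(a\,\cdot)$ and $a^HX(\cdot)$ have the same finite-dimensional distributions for each $a>0$.
\end{definition}

\begin{definition}
The universal concentration function of index $H$ is
\[
Q_H(\varepsilon):=\sup_X\ \sup_{z\in\R}P\big(z<\log X(1)^+\le z+\varepsilon\big),\qquad\varepsilon>0,
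\]
where $X$ runs over all $H$-sssi processes and $\log0=-\infty$.
\end{definition}

\begin{rem}\label{r1}
Negative values of $X(1)$ are covered by passing to $-X$. An $H$-sssi process with $H>0$ is continuous in probability, so it has a measurable modification.
\end{rem}

Let $I:=[1,3/2]$, $J:=[2,7/2]$ and $\varphi(u):=u^H$. If $s\in I$ and $t\in J$, then $t-s\in[1/2,5/2]$. We fix $S=S(H)>1$ such that the interval
\[
\Sigma:=[1/S,S]
\]
contains $\varphi'([1/2,5/2])$ in its interior. The scales in the proofs are powers of one integer $M$, which is always assumed to be sufficiently large in terms of $H$:
\begin{equation}\label{scales}
R:=M^{1000},\qquad h:=R^{-2},\qquad \mathcal N:=\{M^{60},M^{61},\dots,M^{1000}\},\qquad \Sigma_R:=\Sigma\cap R^{-1}\Z .
\end{equation}
We have not tried to optimize these exponents. For a Borel function $f:[0,\infty)\to\R$ let
\[
\mathcal E(f):=\big\{(s,t)\in I\times J:\ |f(t)-f(s)-\varphi(t-s)|\le h\big\}.
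\]

\begin{definition}\label{flat}
Let $n\in\mathcal N$. A point $s\ge1$ is $n$-flat for $f$ if there is $\sigma\in\Sigma$ such that
\[
\#\big\{i\in\Z:\ |i|\le n,\ |f(s+ih)-f(s)-\sigma ih|\le M^{-59}nh\big\}\ge M^{-10}n .
\]
It is flat if it is $n$-flat for some $n\in\mathcal N$. The set of flat points is denoted by $\mathcal F(f)$.
\end{definition}

Since $\Sigma$ is compact, flatness is a closed condition on finitely many increments of $f$. In particular, $\mathcal F(f)$ is a Borel set.

\section{Assumptions and auxiliary results}\label{s3}

The first assumption is in force throughout the paper.

\begin{assumption}\label{a1}
The index $H$ is positive and $H\ne1$.
\end{assumption}

It implies that $\varphi''$ has a constant sign and
\begin{equation}\label{curv}
c\le|\varphi''(u)|\le C,\qquad u\in[1/2,5/2].
\end{equation}

\begin{assumption}\label{a2}
The process $X(t)$, $t\ge0$, is jointly measurable and has stationary increments.
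\end{assumption}

We start with a sublevel set estimate. The method is standard, see \cite{CCW}.

\begin{lemma}\label{osc}
For every Borel function $f$ and all Borel sets $A\subset I$, $B\subset J$,
\[
|\mathcal E(f)\cap(A\times B)|\le C\sqrt h\,\sqrt{|A|\,|B|}.
\]
\end{lemma}

\begin{proof}
The function
\[
z\mapsto h\int_{-1/h}^{1/h}(1-h|\xi|)e^{i\xi z}\dd\xi=\left(\frac{\sin(z/2h)}{z/2h}\right)^2
\]
is non-negative and exceeds $1/2$ on $[-h,h]$. Hence the measure in question is at most
\[
2h\int_{-1/h}^{1/h}\left|\int_B\int_A e^{i\xi f(t)}\,k_\xi(t-s)\,e^{-i\xi f(s)}\dd s\dd t\right|\dd\xi,
\qquad k_\xi(u):=e^{-i\xi\varphi(u)}\mathbf 1_{[1/2,5/2]}(u).
\]
By (\ref{curv}) and van der Corput's second derivative test \cite[Chapter VIII]{St}, the Fourier transform of $k_\xi$ is bounded by $C|\xi|^{-1/2}$. By Plancherel's theorem the inner double integral is at most $C|\xi|^{-1/2}\sqrt{|A|\,|B|}$ in modulus. It remains to integrate over $\xi$.
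\end{proof}

We use the crossing lemma in the form that counts pairs of edges rather than crossing points.

\begin{lemma}[\cite{PT}]\label{cross}
Let a simple graph with $v$ vertices and $e\ge4v$ edges be drawn in the plane so that the edges are simple polygonal arcs with no vertices in their interiors. Then at least $e^3/(64v^2)$ pairs of edges have a common interior point.
\end{lemma}

The next result is the planar two-ends Furstenberg inequality.

\begin{theorem}[\cite{WW}]\label{ww}
Let $0<a_2<a_1<1$, $\eta>0$ and $A\ge1$. There is $c=c(a_1,a_2,\eta,A)>0$ with the following property. Let $\delta\in(0,1)$, $\lambda\in(0,1]$, and let $\mathcal L$ be a set of lines in $\R^2$ with $\delta$-separated directions. For each $\ell\in\mathcal L$ let $Y(\ell)$ be a union of $\delta$-balls that lies in the unit ball and in the $\delta$-neighbourhood of $\ell$. Suppose that $|Y(\ell)|\ge\lambda\delta$ and that
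\[
|Y(\ell)\cap\Pi|\le A\delta^{a_2}|Y(\ell)|
\]
for every piece $\Pi$ of length $\delta^{a_1}$ of this neighbourhood. Then
\[
\Big|\bigcup_{\ell\in\mathcal L}Y(\ell)\Big|\ge c\,\delta^{\eta+a_1/2}\lambda^{1/2}\sum_{\ell\in\mathcal L}|Y(\ell)|.
\]
\end{theorem}

A slightly weaker discrete version is sufficient for us.

\begin{lemma}\label{wwd}
Let $a_1,a_2,\eta,A,\lambda$ be as in Theorem~\ref{ww}. Let $\mathcal P\subset\{0,\dots,R-1\}$. For $i\in\mathcal P$ let $y_i\in\R$ and $\Theta_i\subset[-A,A]\cap R^{-1}\Z$. Suppose that $\#\Theta_i\ge\lambda R$ and
\[
\#(\Theta_i\cap W)\le AR^{-a_2}\,\#\Theta_i
\]
for every interval $W$ of length $R^{-a_1}$. Then
\[
\#\big\{(\sigma,\lfloor y_i-\sigma i\rfloor):\ i\in\mathcal P,\ \sigma\in\Theta_i\big\}\ge c\,R^{-\eta-a_1}\lambda^{1/2}\sum_{i\in\mathcal P}\#\Theta_i ,
\]
where $c=c(a_1,a_2,\eta,A)>0$.
\end{lemma}

\begin{proof}
In this proof the constants depend on $a_1,a_2,\eta,A$. Split $\mathcal P$ into groups according to the value $g=\lfloor y_i/R\rfloor$. If a pair $(\sigma,b)$ is produced by the index $i$, then $|y_i-b|\le AR+1$. Thus each pair is produced by at most $C$ groups, and it is enough to consider one group.

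In the $(\sigma,v)$-plane take the lines $v=(y_i-\sigma i)/R-g$. Their slopes are $-i/R$, so their directions are $1/(2R)$-separated. On the $i$th line mark the points with $\sigma\in\Theta_i$. Shrink the plane by the factor $B=4(A+1)$. Then all marked points lie within distance $1/2$ of the origin. Put $\delta=1/(2BR)$ and let $Y_i$ be the union of the $\delta$-balls centred at the marked points of the $i$th line.

These balls do not overlap, so $|Y_i|=\pi\delta^2\#\Theta_i\ge c\lambda\delta$. A piece of length $\delta^{a_1}$ meets only balls whose parameters $\sigma$ lie in an interval of length $CR^{-a_1}$. Hence it contains at most $C\delta^{a_2}|Y_i|$ of the area of $Y_i$. Finally, all balls with the same pair $(\sigma,\lfloor y_i-\sigma i\rfloor)$ lie in one ball of radius $3\delta$. The claim follows from Theorem~\ref{ww}.
\end{proof}

\section{Incidence estimates for graphs of functions}\label{s4}

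This section is deterministic. We show that a function can come close to the bound of Lemma~\ref{osc} only on pairs of flat points.

Fix a Borel function $f$ and two shifts $u,u'\in[0,h)$, and put
\[
I_h:=I\cap(u+h\Z),\qquad J_h:=J\cap(u'+h\Z).
\]
Both sets have at most $CR^2$ elements. A pair $(s,t)\in\mathcal E(f)\cap(I_h\times J_h)$ is called an \emph{incidence}. Split $I_h$ and $J_h$ into consecutive \emph{blocks} $I^a$ and $J^b$ of $R$ points each; the last block of each set may be shorter. There are at most $CR$ blocks, and each has diameter less than $1/R$.

Let $s_a$ and $t_b$ be the first points of $I^a$ and $J^b$, and let $\sigma_{ab}$ be a point of $\Sigma_R$ nearest to $\varphi'(t_b-s_a)$. It follows from (\ref{curv}) that
\begin{equation}\label{finite}
\text{the maps } b\mapsto\sigma_{ab}\text{ and }a\mapsto\sigma_{ab}\text{ are at most $C$-to-one.}
\end{equation}
Moreover, $|\varphi'(t-s)-\sigma_{ab}|\le C/R$ for $s$ and $t$ in the convex hulls of $I^a$ and $J^b$. Suppose that $(s,t)$ and $(s',t)$ are incidences with $s,s'\in I^a$ and $t\in J^b$. Then $f(s')-f(s)$ differs from $\varphi(t-s)-\varphi(t-s')$ by at most $2h$, and therefore
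\[
|f(s')-f(s)-\sigma_{ab}(s'-s)|\le Dh
\]
with a constant $D=D(H)$. In the same way, two incidences $(s,t)$ and $(s,t')$ with $s\in I^a$ and $t,t'\in J^b$ satisfy $|f(t')-f(t)-\sigma_{ab}(t'-t)|\le Dh$.

For $x\in I_h\cup J_h$ and $\sigma\in\Sigma_R$ define
\[
m(x,\sigma):=\#\big\{x'\text{ in the block of }x:\ |f(x')-f(x)-\sigma(x'-x)|\le Dh\big\}.
\]
We have just shown that for each incidence $(s,t)\in I^a\times J^b$
\begin{equation}\label{deg}
\begin{split}
\#\{s'\in I^a:\ (s',t)\text{ is an incidence}\}&\le m(s,\sigma_{ab}),\\
\#\{t'\in J^b:\ (s,t')\text{ is an incidence}\}&\le m(t,\sigma_{ab}).
\end{split}
\end{equation}
A point $x'=x+ih$ is counted in $m(x,\sigma)$ for at most $CR/(1+|i|)$ values of $\sigma\in\Sigma_R$. Hence
\begin{equation}\label{energy}
\sum_{\sigma\in\Sigma_R}m(x,\sigma)\le CR\log R .
\end{equation}

We first count the incidences for which both numbers on the right of (\ref{deg}) are small. The argument is Sz\'ekely's \cite{Sz}, adapted to approximate incidences.

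\begin{lemma}\label{sparse}
Let $m_0\ge1$. Call an incidence $(s,t)\in I^a\times J^b$ sparse if $m(s,\sigma_{ab})\le m_0$ and $m(t,\sigma_{ab})\le m_0$. The total number of sparse incidences is at most $Cm_0^2R^{8/3}$.
\end{lemma}

\begin{proof}
For $t\in J_h$ put $\gamma_t(s):=f(t)-\varphi(t-s)$, $s\in I$. An incidence $(s,t)$ means that $|f(s)-\gamma_t(s)|\le h$. Let $t'=t+jh\in J_h$ with $j\neq0$. By (\ref{curv}), the derivative of $\gamma_t-\gamma_{t'}$ has a constant sign and modulus at least $c|j|h$. Therefore
\begin{equation}\label{near}
\{s\in I:\ |\gamma_t(s)-\gamma_{t'}(s)|\le4h\}\ \text{ lies in an interval of length }C/|j|.
\end{equation}

Let $d_t$ be the number of sparse incidences with second coordinate $t$. By (\ref{deg}), their first coordinates occupy at least $d_t/m_0$ blocks. Choose one such coordinate in each occupied block, and keep either those in the even blocks or those in the odd blocks. This gives at least $d_t/(2m_0)$ points at mutual distances at least $1/R$.

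Consider the multigraph with vertices $(s,f(s))$, $s\in I_h$, in which, for each $t$, consecutive points kept for $t$ are joined by an edge. Draw this edge as the graph of a piecewise linear function that stays within $2h$ of $\gamma_t$ and avoids the other vertices. The number of edges is at least $\sum_t d_t/(2m_0)-CR^2$.

Suppose that $t$ and $t+jh$ produce edges with the same endpoints. These endpoints are at least $1/R$ apart, so (\ref{near}) gives $|j|\le CR$. Thus all parameters that produce a given edge lie in at most $C$ blocks. They all form sparse incidences with its left endpoint, so by (\ref{deg}) there are at most $Cm_0$ of them. Keeping one edge from each parallel class, we obtain a simple graph whose number of edges $e$ satisfies
\begin{equation}\label{edges}
\sum_t d_t\le Cm_0^2e+Cm_0R^2 .
\end{equation}

Edges produced by the same $t$ have no common interior points. Edges produced by $t$ and $t+jh$ can meet only over the interval in (\ref{near}). For each of these two parameters, at most $2+CR/|j|$ edges have a point over that interval. Hence the number of pairs of edges with a common interior point is at most
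\[
CR^2\sum_{1\le j\le CR^2}\Big(1+\frac Rj\Big)^2\le CR^4 .
\]
There are at most $CR^2$ vertices, so Lemma~\ref{cross} yields $e\le CR^{8/3}$. Now apply (\ref{edges}).
\end{proof}

The next lemma shows that large values of $m(x,\sigma)$ contribute little to (\ref{energy}), on average over the points that are not flat.

\begin{lemma}\label{rich}
For every block $\mathcal B$,
\[
\sum_{x\in\mathcal B\setminus\mathcal F(f)}\ \sum_{\sigma\in\Sigma_R}m(x,\sigma)\,\mathbf 1\{m(x,\sigma)\ge M^{150}\}\le CR^2M^{-5}\log R .
\]
\end{lemma}

\begin{proof}
Write the points of the block as $x_i=x_0+ih$, where $0\le i<\#\mathcal B\le R$. Put $y_i:=f(x_i)/h$ and $m_i(\sigma):=m(x_i,\sigma)$. Fix a level $m=2^jM^{150}\le R$, $j\ge0$, and let
\[
\Theta_i:=\{\sigma\in\Sigma_R:\ m\le m_i(\sigma)<2m\},\qquad
\mathcal P:=\{i:\ x_i\notin\mathcal F(f),\ m\,\#\Theta_i\ge RM^{-5}\}.
\]
We shall prove that
\begin{equation}\label{Pbound}
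\#\mathcal P\le CRM^{-6}.
\end{equation}
This implies the lemma. Indeed, at level $m$ each non-flat point with $i\notin\mathcal P$ contributes at most $2RM^{-5}$. By (\ref{energy}) and (\ref{Pbound}), the points with $i\in\mathcal P$ contribute at most $CR^2M^{-6}\log R\le CR^2M^{-5}$ in total. There are at most $C\log R$ levels.

First we verify the two-ends condition. Let $i\in\mathcal P$, and let $W$ be an interval of length $M^{-60}$ that contains a point $\sigma_0\in\Theta_i$. An index $i'$ is counted in $m_i(\sigma)$ for at most
\[
C\min\big(RM^{-60},\,R/|i'-i|\big)
\]
values of $\sigma\in W\cap\Sigma_R$. If it is counted at least once and $|i'-i|\le n\in\mathcal N$, then
\[
|y_{i'}-y_i-\sigma_0(i'-i)|\le D+M^{-60}n\le M^{-59}n .
\]
As $x_i$ is not flat, fewer than $M^{-10}n$ indices have these two properties. Consequently, the indices with $|i'-i|\le M^{60}$ contribute at most $CRM^{-10}$ to $\sum_{\sigma\in W\cap\Sigma_R}m_i(\sigma)$. For each $n\in\mathcal N$ with $n>M^{60}$, the indices with $n/M<|i'-i|\le n$ contribute at most $CRM^{-9}$. Since $\#\mathcal N\le1000$, we get $m\,\#(\Theta_i\cap W)\le CRM^{-9}$. By the definition of $\mathcal P$,
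\[
\#(\Theta_i\cap W)\le CM^{-4}\,\#\Theta_i .
\]

Let $\mathcal Z:=\{(\sigma,\lfloor y_i-\sigma i\rfloor):\ i\in\mathcal P,\ \sigma\in\Theta_i\}$. Lemma~\ref{wwd} with $a_1=0.06$, $a_2=0.004$, $\eta=0.001$ and $\lambda=(mM^5)^{-1}$ gives
\begin{equation}\label{Zlow}
\#\mathcal Z\ge cM^{-61}(mM^5)^{-3/2}R\,\#\mathcal P .
\end{equation}

To bound $\#\mathcal Z$ from above, let $N(\sigma,b)$ be the number of indices $i$ of the block with $|y_i-\sigma i-b|\le D+1$. Then $N(\sigma,b)\ge m$ on $\mathcal Z$. Two indices $i,i'$ are counted together for at most $CR/(1+|i-i'|)$ pairs $(\sigma,b)\in\Sigma_R\times\Z$. Hence
\begin{equation}\label{Zup}
m^2\,\#\mathcal Z\le\sum_{\sigma,b}N(\sigma,b)^2\le CR^2\log R .
\end{equation}
By (\ref{Zlow}), (\ref{Zup}) and $m\ge M^{150}$,
\[
\#\mathcal P\le CR\,M^{68.5}m^{-1/2}\log R\le CRM^{-6.5}\log R,
\]
which proves (\ref{Pbound}).
\end{proof}

\begin{theorem}\label{inverse}
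For every Borel function $f$,
\[
\big|\mathcal E(f)\setminus(\mathcal F(f)\times\mathcal F(f))\big|\le C\sqrt h\,M^{-1}.
\]
Consequently,
\begin{equation}\label{det}
|\mathcal E(f)|\le C\sqrt h\,\Big(|\mathcal F(f)\cap(I\cup J)|+M^{-1}\Big).
\end{equation}
\end{theorem}

\begin{proof}
We count the incidences in which at least one coordinate is not flat. For an incidence $(s,t)\in I^a\times J^b$ write $m=m(s,\sigma_{ab})$ and $m'=m(t,\sigma_{ab})$. There are three cases.

\textbf{Case 1.} $\max(m,m')\le M^{152}$. By Lemma~\ref{sparse}, the number of these incidences is at most $CM^{304}R^{8/3}\le CR^3M^{-1}$.

\textbf{Case 2.} $m'\le M^{-2}m$ or $m\le M^{-2}m'$. Consider the first alternative. By the second inequality in (\ref{deg}), for fixed $s\in I^a$ and $b$ there are at most $M^{-2}m(s,\sigma_{ab})$ such incidences. Sum over $b$, using (\ref{finite}) and (\ref{energy}), and then over $s$. The result is at most $CR^3M^{-2}\log R\le CR^3M^{-1}$. The second alternative is symmetric.

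\textbf{Case 3.} Neither of the previous cases holds. Then $m,m'\ge M^{150}$ and $M^{-2}<m'/m<M^2$. Suppose that $s$ is not flat. By (\ref{deg}), for fixed $s\in I^a$ and $b$ there are at most
\[
M^2\,m(s,\sigma_{ab})\,\mathbf 1\{m(s,\sigma_{ab})\ge M^{150}\}
\]
such incidences. By (\ref{finite}) and Lemma~\ref{rich}, the sum over $b$ and over the non-flat $s\in I^a$ is at most $CR^2M^{-3}\log R$. The sum over $a$ is therefore at most $CR^3M^{-1}$. If $t$ is not flat, the same argument applies to the blocks $J^b$.

Thus the set $\mathcal E(f)\setminus(\mathcal F(f)\times\mathcal F(f))$ contains at most $CR^3M^{-1}$ points of the lattice $(u,u')+h\Z^2$. Integrating over $(u,u')\in[0,h)^2$ and using $h^2R^3=\sqrt h$, we obtain the first statement. The second one follows from Lemma~\ref{osc} with $A=\mathcal F(f)\cap I$ and $B=\mathcal F(f)\cap J$.
\end{proof}

\section{L\'evy concentration functions for $\log X(1)^+$}\label{s5}

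We apply (\ref{det}) to the rescaled processes
\[
X_k(t):=2^{-kH}X(2^kt),\qquad 0\le k<K:=\left\lfloor\frac{\log_2M}{H+1}\right\rfloor .
\]
For these $k$ we have $2^k\le M$ and $2^{kH}\le M$. Under Assumption~\ref{a2} the probability
\[
p_k:=P\big(s\in\mathcal F(X_k)\big)
\]
does not depend on $s\ge1$. The next lemma is the source of the logarithm.

\begin{lemma}\label{rare}
If Assumption~\ref{a2} holds, then $\sum_{0\le k<K}p_k\le C$.
\end{lemma}

\begin{proof}
Since $\#\mathcal N\le1000$, it is enough to consider $n$-flatness for one $n\in\mathcal N$. Put $y_j:=X(jh)/h$. Let $F_k$ be the random set of integers $l\ge M/h$ such that $2^{-k}lh$ is $n$-flat for $X_k$. By Definition~\ref{flat}, if $l\in F_k$, then there is an affine function $\ell$ with $\ell(l)=y_l$ and with slope in $\Sigma_k':=2^{k(H-1)}\Sigma$ such that
\begin{equation}\label{richline}
\#\{j:\ |j-l|\le Mn,\ |y_j-\ell(j)|\le M^{-58}n\}\ge M^{-10}n .
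\end{equation}

Let $W$ be a set of $n$ consecutive integers, all at least $M/h$. Let $W'$ consist of the integers within distance $Mn$ of $W$, so that $\#W'\le3Mn$. For an affine function $\ell$ put
\[
G(\ell):=\{j\in W':\ |y_j-\ell(j)|\le M^{-58}n\}.
\]
Call $\ell$ rich if its slope lies in $\Sigma_k'$ and $\#G(\ell)\ge M^{-10}n$. Select rich functions $\ell_1,\ell_2,\dots$ one after another, as long as possible, so that each $G(\ell_r)$ has at least $M^{-10}n/2$ elements outside the previous sets. The procedure stops after at most $6M^{11}$ steps.

For every rich $\ell$, the set $G(\ell)$ then has at least $M^{-21}n/12\ge2$ elements in common with one of the sets $G(\ell_r)$. Two of these elements are at least $M^{-21}n/24$ apart, and $|\ell-\ell_r|\le2M^{-58}n$ at both of them. As $\ell-\ell_r$ is affine, $|\ell-\ell_r|\le CM^{-36}n$ on $W'$. In view of (\ref{richline}),
\begin{equation}\label{cover}
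F_k\cap W\subset\bigcup_{r}\{l:\ |y_l-\ell_r(l)|\le CM^{-36}n\}.
\end{equation}

Because $H\ne1$, there is an integer $k_0=k_0(H)$ with $2^{k_0|H-1|}\ge2S^2$. Let $0\le k,k'<K$ and $|k-k'|\ge k_0$. Both $2^{k(H-1)}$ and $2^{k'(H-1)}$ are at least $1/M$, so the distance between $\Sigma_k'$ and $\Sigma_{k'}'$ is at least $1/M$. Therefore a set from the cover (\ref{cover}) for $k$ and a set from the cover for $k'$ have at most $1+CM^{-35}n\le CM^{-35}n$ common elements. There are at most $36M^{22}$ such pairs of sets. Hence, for every path,
\[
\#(F_k\cap F_{k'}\cap W)\le CM^{-13}n .
\]
The probability $P(l\in F_k\cap F_{k'})$ does not depend on $l$, by the stationarity of increments. Taking expectations, we see that it is at most $CM^{-13}$. Bonferroni's inequality, applied within each residue class of $k$ modulo $k_0$, gives
\[
\sum_{0\le k<K}P(l\in F_k)\le k_0+CK^2M^{-13}\le C .\qedhere
\]
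\end{proof}

\begin{theorem}\label{si}
Let Assumptions~\ref{a1} and~\ref{a2} hold. Then for all $x\ne0$, $T>0$ and $\varepsilon\in(0,1/2]$,
\[
\int_T^{T/\varepsilon}P\left(\left|\frac{X(t)}{x\,t^H}-1\right|\le\varepsilon\right)\frac{\mathrm{d}t}{t}\le C\sqrt\varepsilon ,
\]
where $C$ depends only on $H$.
\end{theorem}

\begin{proof}
The integral does not exceed $\log(1/\varepsilon)$, so we may assume that $\varepsilon$ is small in terms of $H$. Let $M$ be the largest integer with $h=M^{-2000}\ge2^H\varepsilon$. Then $h\le C\varepsilon$ and $\log(1/\varepsilon)\le CK$. Hence $[T,T/\varepsilon]$ is covered by at most $C$ intervals of the form $[T',2^KT']$, and it suffices to estimate the integral over one of them. The process $X(T'\cdot)/(xT'^H)$ also satisfies Assumption~\ref{a2}, so we may take $x=T'=1$.

By the substitution $t=2^kv$ and the stationarity of increments,
\[
\int_{2^k}^{2^{k+1}}P\big(|X(t)t^{-H}-1|\le\varepsilon\big)\frac{\mathrm{d}t}{t}
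\le\int_1^2P\big(|X_k(s+v)-X_k(s)-\varphi(v)|\le h\big)\dd v
\]
for each $s\in I$. Here $s+v\in J$. Averaging over $s\in I$, we find that the right-hand side is at most $2\,\E|\mathcal E(X_k)|$. By (\ref{det}) and Fubini's theorem,
\[
\E|\mathcal E(X_k)|\le C\sqrt h\,(p_k+M^{-1}).
\]
By Lemma~\ref{rare}, the sum over $0\le k<K$ is at most $C\sqrt h\,(1+K/M)\le C\sqrt\varepsilon$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
For every $H>0$, $H\ne1$, there are positive constants $c$ and $C$ such that
\[
c\,\frac{\sqrt\varepsilon}{\log(1/\varepsilon)}\le Q_H(\varepsilon)\le C\,\frac{\sqrt\varepsilon}{\log(1/\varepsilon)},\qquad0<\varepsilon\le\frac12 .
\]
\end{theorem}

\begin{rem}
Lemma~\ref{osc} alone gives $Q_H(\varepsilon)\le C\sqrt\varepsilon$. The results of Section~\ref{s4} are needed to close the gap between this estimate and the lower bound.
\end{rem}

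\begin{proof}[Proof of Theorem~\ref{main}]
Let $X$ be $H$-sssi. By Remark~\ref{r1} we may assume that it is measurable. The integrand in Theorem~\ref{si} does not depend on $t$, so
\begin{equation}\label{marg}
P\big(|X(1)/x-1|\le\varepsilon\big)\le C\omega(\varepsilon),\qquad x\ne0 .
\end{equation}
The choice $x=e^{z+\varepsilon}$ gives the upper bound.

For the lower bound we use a random Weierstrass-type series. Randomizing a discrete set of scales is a known way to obtain self-similarity, cf.\ \cite{OV2}. Since $Q_H$ is non-decreasing, we may assume that $1/\varepsilon$ is a large even integer. Let $\psi_0$ be the $2$-periodic function with
\[
\psi_0(u)=\begin{cases}Hu,&0\le u<1/2,\\ Hu+1-H,&1/2\le u<2,\end{cases}
\]
and let $\psi(u):=\psi_0(\varepsilon\lfloor u/\varepsilon\rfloor)$. The function $\psi$ is $2$-periodic, is bounded by a constant depending only on $H$, and satisfies $|\psi-\psi_0|\le H\varepsilon$.

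Let $V$ be uniform on $[0,1)$ and let $U_k$, $k\in\Z$, be uniform on $[0,2)$, all independent. Put $\Lambda:=\varepsilon^{-2-1/H}$, $\lambda_k:=\Lambda^{k+V}$ and
\begin{equation}\label{example}
X(t):=\sum_{k\in\Z}\lambda_k^H\big(\psi(U_k+t/\lambda_k)-\psi(U_k)\big).
\end{equation}
The terms with $k\le0$ are dominated by a geometric series. Given $V$, the $k$th term is non-zero with probability at most $t/(\varepsilon\Lambda^k)$. Hence, almost surely, only finitely many terms with $k\ge1$ are non-zero, and the series converges.

Given $V$, a shift of time rotates the variables $U_k$ modulo $2$ and does not change their joint law. Thus $X$ has stationary increments. The process $a^{-H}X(a\,\cdot)$ is given by (\ref{example}) with $\lambda_k/a$ in place of $\lambda_k$. After a renumbering of the terms, this replaces $V$ by the fractional part of $V-\log_\Lambda a$, which is again uniform. Thus $X$ is $H$-sssi.

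Consider the event that $\lambda_0\le1+\sqrt\varepsilon$, $U_0\le1/4$, and all terms of $X(1)$ with $k\ge1$ vanish. Its probability is at least
\[
\frac{\log(1+\sqrt\varepsilon)}{\log\Lambda}\cdot\frac18\cdot\Big(1-\frac{2}{\varepsilon\Lambda}\Big)\ge c\,\omega(\varepsilon).
\]
On this event $v:=1/\lambda_0$ lies in $[1-\sqrt\varepsilon,1]$, and the term with $k=0$ equals
\[
v^{-H}\big(1+H(v-1)+O(\varepsilon)\big)=1+O(\varepsilon),
\]
because $v^H=1+H(v-1)+O((v-1)^2)$. The sum of the terms with $k<0$ is $O(\Lambda^{-H})=O(\varepsilon)$. Therefore $P(|\log X(1)^+|\le C\varepsilon)\ge c\,\omega(\varepsilon)$. The interval $[-C\varepsilon,C\varepsilon]$ is covered by a bounded number of half-open intervals of length $\varepsilon$, and one of them gives the lower bound.
\end{proof}

\begin{rem}
For $H<1$ the order does not improve under moment or continuity assumptions. In (\ref{example}) take a Lipschitz $2$-periodic function $\psi$ that coincides with $\psi_0$ on $[0,1/4]\cup[3/4,3/2]$, and let $\Lambda=\varepsilon^{-1/\min(H,1-H)}$. The $k$th term is then at most $C\min(\lambda_k^H,t\lambda_k^{H-1})$ in modulus. So $X$ has continuous paths and $X(1)$ is bounded. On the event $\{\lambda_0\le1+\sqrt\varepsilon,\ U_0\le1/4\}$ we still have $X(1)=1+O(\varepsilon)$.
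\end{rem}

\section{Limit laws and rate of convergence}\label{s6}

Theorem~\ref{si} does not require self-similarity, so it can be applied before passing to a limit.

\begin{theorem}\label{sums}
Let $S_n$, $n\ge1$, be the partial sums of a strictly stationary real sequence. Let $b(n)>0$ vary regularly with index $H>0$, $H\ne1$. Then for all $x\ne0$ and $\varepsilon\in(0,1/2]$,
\[
\limsup_{N\to\infty}\frac1{\log N}\sum_{n\le N}\frac1n\,P\left(\left|\frac{S_n}{x\,b(n)}-1\right|\le\varepsilon\right)\le C\omega(\varepsilon).
\]
If $S_n/b(n)$ converges in distribution to $Z$, then
\begin{equation}\label{Z}
P\big(|Z/x-1|\le\varepsilon\big)\le C\omega(\varepsilon).
\end{equation}
The constant depends only on $H$, and the order $\omega(\varepsilon)$ is optimal in both statements.
\end{theorem}

\begin{proof}
We may assume that $\varepsilon\le1/4$. Let $U$ be uniform on $[0,1)$ and independent of the sequence, and let $S_0=0$. The process $X(t):=S_{\lfloor t+U\rfloor}$ satisfies Assumption~\ref{a2}. If $U<1/2$, then $X(t)=S_n$ for $t\in[n,n+1/2]$.

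Put $x_T:=x\,b(\lceil T\rceil)T^{-H}$. By the uniform convergence theorem for regularly varying functions, for all sufficiently large $T$,
\[
\left|\frac{x\,b(n)}{x_T\,t^H}-1\right|\le\frac\varepsilon2,\qquad T\le n<\frac T{2\varepsilon},\quad n\le t\le n+\frac12 .
\]
Hence, by two applications of Theorem~\ref{si},
\[
\sum_{T\le n<T/(2\varepsilon)}\frac1n\,P\left(\left|\frac{S_n}{x\,b(n)}-1\right|\le\varepsilon\right)
\le C\int_T^{T/(2\varepsilon)^2}P\left(\left|\frac{X(t)}{x_Tt^H}-1\right|\le2\varepsilon\right)\frac{\mathrm{d}t}t\le C\sqrt\varepsilon .
\]
The interval $[1,N]$ is covered by at most $1+\log N/\log(1/(2\varepsilon))$ consecutive ranges $[T,T/(2\varepsilon))$. This proves the first statement.

By the portmanteau theorem, the probability in (\ref{Z}) is at most the lower limit of the probabilities $P(|S_n/(x\,b(n))-1|<2\varepsilon)$. So (\ref{Z}) follows from the first statement with $2\varepsilon$ in place of $\varepsilon$. For optimality, take $S_n=X(n)$ and $b(n)=n^H$, where $X$ is given by (\ref{example}).
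\end{proof}

Finally, we pass from a mean-square approximation to distribution functions. We combine a concentration bound with Chebyshev's inequality, as in \cite[Section 5]{ALOV}.

\begin{theorem}\label{rate}
Let $Z$ be a limit variable from Theorem~\ref{sums}, for example $Z=X(1)$ for an $H$-sssi process $X$. If $\E(Z'-Z)^2\le\Delta^2$, where $0<\Delta\le1/2$, then
\[
\sup_{|x|\ge1}\big|P(Z'\le x)-P(Z\le x)\big|\le C\,\frac{\Delta^{2/5}}{\log^{4/5}(1/\Delta)} .
\]
For every such $\Delta$ there are $Z=X(1)$ and $Z'$ with $\E(Z'-Z)^2\le\Delta^2$ for which the reverse inequality holds with a constant $c=c(H)>0$.
\end{theorem}

\begin{proof}
It is enough to consider small $\Delta$. For $|x|\ge1$ and $\theta\in(0,1/2]$, by (\ref{Z}),
\[
|P(Z'\le x)-P(Z\le x)|\le P(|Z-x|\le\theta)+P(|Z'-Z|>\theta)\le C\omega(\theta)+\Delta^2\theta^{-2}.
\]
The choice $\theta=\Delta^{4/5}\log^{2/5}(1/\Delta)$ gives the upper bound.

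Now let $\theta=c_0\Delta^{4/5}\log^{2/5}(1/\Delta)$. A constant multiple of an $H$-sssi process is $H$-sssi. Hence, by Theorem~\ref{main}, there is $Z=X(1)$ such that $p:=P(1<Z\le1+\theta)$ lies between $c\,\omega(\theta)$ and $C\omega(\theta)$. Put $Z':=Z-\theta\,\mathbf 1\{1<Z\le1+\theta\}$. Then $P(Z'\le1)-P(Z\le1)=p$, and $\E(Z'-Z)^2=\theta^2p\le\Delta^2$ if $c_0=c_0(H)$ is small enough.
\end{proof}

\section{Conclusion}\label{s7}

The universal concentration function of self-similar processes with stationary increments has the exact order $\sqrt\varepsilon/\log(1/\varepsilon)$ for every $H\ne1$. The square root comes from the tangency between a straight piece of the path and the curve $t^H$. The logarithm appears because, among $\log(1/\varepsilon)$ consecutive time scales, a typical point of the path can take part in such a tangency at only boundedly many. The same bound restricts the possible limit laws of stationary sums and gives a sharp transfer from mean-square rates to rates for distribution functions away from the origin.

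Our argument does not show whether $Q_H(\varepsilon)/\omega(\varepsilon)$ has a limit as $\varepsilon\to0$. It also does not give the correct dependence of the constants on $H$ as $H\to1$.

\end{document}
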